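\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Ev}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cof}{cof}

\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\newtheorem*{rem}{Remark}

\title{Exact precision limits for Pauli channel tomography with unknown channel directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the smallest asymptotic mean squared errors for the channel matrix, the contraction parameters and the angle parameters of a qubit Pauli channel with unknown directions. The minimum is taken over all estimators and all strategies, including entangled and adaptive ones, and is given in closed form. A single experiment, which does not depend on the channel, attains the three minima simultaneously. The result extends to unital qubit channels, where the optimal error for the channel matrix $A$ after $n$ uses is asymptotically $(9-3\|A\|^2)/n$. We also determine the optimal errors without entanglement, and we disprove a conjecture of Virosztek, Ruppert and Hangos on the estimation of the angles.
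\end{abstract}

\section{Introduction}

Protecting a quantum device against noise requires knowing that noise, and for a qubit the standard noise model is the Pauli channel. It contracts the Bloch ball along three orthogonal axes. In general both the contractions and the axes have to be inferred from a limited number $n$ of channel uses, so one has to choose the inputs, the measurements and the estimator with care.

The case of known axes is well understood. Optimal unentangled designs were studied in \cite{BH,RVH,GNS}. If entanglement is allowed, independent Bell pairs are optimal \cite{FI03}, even among adaptive strategies \cite{PL}. Unknown axes were treated analytically by Virosztek, Ruppert and Hangos \cite{VRH}. They combine three orthogonal input Bloch vectors with three orthogonal measurement directions, repeat each combination $N=n/9$ times, and use linear inversion. Within this class they prove that the smallest errors for the channel matrix and for the (linearized) contraction parameters $\lambda=(\lambda_1,\lambda_2,\lambda_3)^T$ are
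\begin{equation}\label{old}
\frac{54-9|\lambda|^2}{n}\qquad\text{and}\qquad\frac{27-9|\lambda|^2}{n},
\end{equation}
attained when the settings are aligned with the unknown axes. For the angles they conjecture that the optimal input and measurement directions coincide.

Much is now known about more general strategies. Purification gives bounds on the Fisher information of a channel \cite{FI08,DM}, and Zhou and Jiang \cite{ZJ} proved that these are asymptotically attainable for one unknown parameter, with a probe tailored to that parameter. For several parameters the optimal probes and measurements can be incompatible \cite{RJD}. Albarelli and Demkowicz-Dobrza\'nski \cite{AD} obtained multiparameter lower bounds, which need not be attainable. Recent work formulates the problem, or bounds on it, as conic and semidefinite programs for each $n$ \cite{HO,Li,Tan}, and determines optimal orders of magnitude \cite{HO,Chen}. Optimal measurements on single ancilla-assisted outputs of a unital channel were studied in \cite{Scott}. To our knowledge, the optimal constants for Pauli channels with unknown directions have not been found.

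The aim of this paper is to find them. We show that the model has no asymptotic incompatibility: there is a smallest covariance matrix, and one fixed experiment attains it. This lowers the first error in (\ref{old}) by a factor of at least $27/4$ and the second by a factor of $9$, and gives a formula for the angles. In contrast to the case of known axes, independent Bell pairs are not optimal. We also solve the problem for unentangled strategies, where (\ref{old}) can be improved as well.

Section 2 fixes the model and the notion of optimality. Section 3 describes the experiment and the estimators. Section 4 contains the optimality proofs and the counterexample to the conjecture, and Section 5 discusses the scope of the results.

\section{Preliminaries}

For real matrices, $\ip{B}{C}=\Tr B^TC$ and $\|\cdot\|$ is the Hilbert--Schmidt norm. The Pauli matrices are $\sigma_0=I,\sigma_1,\sigma_2,\sigma_3$. For a pair $i<j$ in $\{1,2,3\}$, the letter $k$ denotes the remaining index.

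\begin{defi}[Channel matrix]
The unital qubit channel with channel matrix $A=(a_{ij})$ is given by $\cE_A(I)=I$ and $\cE_A(\sigma_j)=\sum_i a_{ij}\sigma_i$. The set of such matrices is $\mathcal U$. Its symmetric elements form the set $\mathcal P$ of Pauli channels. The eigenvalues and eigenvectors of $A\in\mathcal P$ are the contraction parameters and the channel directions.
\end{defi}

The model $\cM$ will be $\mathcal P$ or $\mathcal U$. It is compact and convex, and its linear span $\cL$ has dimension $6$ or $9$. It is known \cite{KR} that $A\in\mathcal U$ if and only if $A=R_1\Lambda R_2$, where $R_1,R_2\in SO(3)$, $\Lambda=\mathrm{Diag}(\lambda_1,\lambda_2,\lambda_3)$, and the numbers
\[
p_0=\tfrac14(1+\lambda_1+\lambda_2+\lambda_3),\qquad p_k=\tfrac14(1+\lambda_k-\lambda_i-\lambda_j)
\]
are nonnegative. Then $\cE_\Lambda(\rho)=\sum_a p_a\sigma_a\rho\sigma_a$. The \emph{interior} points of $\cM$ are those with all $p_a>0$.

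In particular, $\cE_A$ is a mixture of conjugations by elements of $SU(2)$. So it has Kraus operators in the real $*$-algebra of quaternions
\[
\mathbb H=\mathrm{span}_\R\{I,i\sigma_1,i\sigma_2,i\sigma_3\}.
\]
Every self-adjoint element of $\mathbb H$ is a multiple of $I$.

\begin{defi}[Strategy]
A strategy is a quantum circuit that uses the channel $n$ times, with arbitrary ancillas and arbitrary operations between the uses, and ends with a measurement. It is called unentangled if in each of $n$ rounds one qubit is prepared, sent through the channel once, and measured with an arbitrary POVM. The state and the POVM may depend on earlier outcomes.
\end{defi}

We compare strategies by their local minimax error, which requires no unbiasedness.

\begin{defi}[Optimal error]
Let $\psi=(\psi_r)$ be a vector-valued function, smooth near an interior point $A$ of $\cM$. Its optimal error is
\[
\cR(\psi,A)=\lim_{\delta\downarrow0}\ \liminf_{n\to\infty}\ \inf\ \sup_{A'\in\cM,\ \|A'-A\|\le\delta} n\,\Ev_{A'}|\hat\psi-\psi(A')|^2,
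\]
where the infimum runs over all strategies and estimators $\hat\psi$. If only unentangled strategies are admitted, we write $\cR^{\rm u}(\psi,A)$.
\end{defi}

The outcome of a strategy has a density with respect to its law at $A=0$, and this density is a polynomial in $A$. Let $F_A$ be its Fisher information, a quadratic form on $\cL$. We use the van Trees inequality \cite{GL} in the following form. Let $\pi$ be a smooth prior, supported in a small ball around $A$, with finite Fisher information matrix $I_\pi$. If bars denote averages over $\pi$ and $\psi'$ is the Jacobian, then every estimator satisfies
\begin{equation}\label{vt}
\int\Ev_{A'}|\hat\psi-\psi(A')|^2\,d\pi(A')\ \ge\ \Tr\Big[\overline{\psi'}\,(\overline F+I_\pi)^{-1}\,\overline{\psi'}^{\,T}\Big].
\end{equation}

The answer will be expressed through a Bell pair $\Phi=(|00\rangle+|11\rangle)/\sqrt2$ and the correlation observables
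\[
O_{ij}=\sigma_i\otimes\sigma_j^T,\qquad O_C=\sum_{i,j}c_{ij}O_{ij}\quad(C\in\mathbf M_3(\R)).
\]
The channel always acts on the first qubit of a pair. Its adjoint satisfies $\cE_A^*(O_C)=O_{A^TC}$.

\begin{defi}[Noise form]
The noise form of $A\in\mathcal U$, and its symmetric operator $V_A$ on $\mathbf M_3(\R)$, are defined by
\begin{equation}\label{vdef}
v_A(C)=\ip{C}{V_AC}=\big\langle\Phi\big|\,\cE_A^*(O_C^2)-O_{A^TC}^2\,\big|\Phi\big\rangle .
\end{equation}
\end{defi}

\begin{prop}\label{form}
For $R_1,R_2\in SO(3)$ we have $v_{R_1AR_2}(R_1CR_2)=v_A(C)$, and
\begin{equation}\label{vdiag}
v_\Lambda(C)=\sum_{i,j}(1-\lambda_i^2)c_{ij}^2+2\sum_{i<j}(\lambda_k-\lambda_i\lambda_j)(c_{ii}c_{jj}-c_{ij}c_{ji}).
\end{equation}
At interior points $v_A$ is positive definite.
\end{prop}

\begin{proof}
Multiplying Pauli matrices gives $O_C^2=\|C\|^2I+2O_{\cof C}$, where $\cof C$ is the cofactor matrix. Since $\langle\Phi|O_C|\Phi\rangle=\Tr C$,
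\[
v_A(C)=\|C\|^2+2\ip{A}{\cof C}-\|A^TC\|^2-2\Tr\cof(A^TC).
\]
This gives the invariance and (\ref{vdiag}).

The form (\ref{vdiag}) splits into one block for the diagonal of $C$ and one for each pair $(c_{ij},c_{ji})$. Let the random vector $\zeta$ take the values $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, $(-1,-1,1)$ with probabilities $p_0,\dots,p_3>0$. Then $\Ev\zeta_i=\lambda_i$ and $\Ev\zeta_i\zeta_j=\lambda_k$. The first block is the covariance matrix of $\zeta$, which is positive definite because the four values are affinely independent. Each of the other blocks has a positive diagonal and determinant
\begin{equation}\label{Delta}
\Delta:=1-|\lambda|^2+2\lambda_1\lambda_2\lambda_3=\det\Ev(\zeta\zeta^T)>0.\qedhere
\end{equation}
\end{proof}

\section{Tomography with two collective measurements}

The idea is to measure the total correlations of many Bell pairs weakly, once before and once after the channel. The first result records the fluctuations of the input, which can then be subtracted from the second. This is the principle of spin squeezing by nondemolition measurement \cite{KBM}. The joint readout is of Arthurs--Kelly type \cite{AK}; see \cite{Tsang} for related collective measurements in state estimation.

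We take $n$ large and split it as $n=n_0+n_1$ with $n_0=9\lceil n^{2/3}\rceil$.

\paragraph{Input states and measurements}
For $n_1$ pairs of qubits let $T_{ij}=\sum_{t=1}^{n_1}O_{ij}^{(t)}$, where the superscript labels the pair. The measuring device consists of nine pointers with canonical positions $Q_{ij}$ and momenta $P_{ij}$. They start in independent centered Gaussian states with
\[
\langle Q_{ij}^2\rangle=\tau^2,\qquad\langle P_{ij}^2\rangle=\frac1{4\tau^2},\qquad\tau=n_1^{1/3}.
\]
The device applies
\begin{equation}\label{device}
U=e^{-iH},\qquad H=\sum_{i,j}T_{ij}P_{ij},
\end{equation}
and reads the matrix of positions, divided by $n_1$. The experiment has three steps.
\begin{enumerate}
\item Prepare $\Phi^{\otimes n_1}$ and apply the device. Call the result $X\in\mathbf M_3(\R)$.
\item Send the first qubit of every pair through the channel.
\item Apply the device with fresh pointers. Call the result $Y\in\mathbf M_3(\R)$.
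\end{enumerate}

The other $n_0$ uses give a rough estimate. Each $a_{ij}$ is estimated by the mean of $n_0/9$ measurements of $\sigma_i$ with input $(I+\sigma_j)/2$, and $\tilde A$ is the point of $\cM$ nearest to the resulting matrix. Then $\tilde A$ is independent of $(X,Y)$, and
\begin{equation}\label{pilot}
\Ev\|\tilde A-A\|^4=O(n_0^{-2}).
\end{equation}
No quantum operation depends on $A$, on $\tilde A$, or on the quantity to be estimated.

\paragraph{Estimation of the channel matrix}
We set $\hat A=Y-\tilde A(X-I)$, so that
\begin{equation}\label{Aerr}
\hat A-A=(Y-AX)+(A-\tilde A)(X-I).
\end{equation}

\paragraph{Estimation of the channel parameters}
Let $\psi$ be smooth near a compact set $\mathcal K$ of interior points. After multiplying it by a cutoff equal to $1$ near $\mathcal K$, we may assume that it is smooth on $\cL$ and has compact support in the interior of $\cM$. Define
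\begin{equation}\label{Cr}
C_r(A)=\operatorname{argmin}\big\{v_A(C):\ \ip CB=d\psi_r(A)B\ \text{ for all }B\in\cL\big\},
\end{equation}
with $C_r=0$ outside the support. By Proposition \ref{form}, $C_r$ is well defined and smooth. Our estimator is
\begin{equation}\label{est}
\hat\psi_r=\psi_r(\tilde A)+\ip{C_r(\tilde A)}{\hat A-\tilde A}.
\end{equation}
For Pauli channels we apply (\ref{est}) to the entries of $A$ as well. The minimization in (\ref{Cr}) then uses the antisymmetric part of $\hat A$, which is pure noise, to cancel some of the noise in the symmetric part.

\section{Optimal strategies and their errors}

For $\cM=\mathcal P$ we study the three losses of \cite{VRH}. We write $\cR_f$, $\cR_g$ and $\cR_h$ for the optimal errors of the channel matrix, the ordered contraction parameters, and the angle parameters. The last two are considered for $\lambda_1>\lambda_2>\lambda_3$.

As in \cite{VRH}, we choose coordinates in which $A=\Lambda$. The directions of a nearby channel are obtained by rotations through small angles $\phi_z,\phi_y,\phi_x$ about the coordinate axes. First-order perturbation theory gives \cite[Lemma 9]{VRH}
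\begin{equation}\label{diff}
d\lambda_i=da_{ii},\qquad d\phi_z=\frac{da_{12}}{\lambda_1-\lambda_2},\qquad d\phi_y=\frac{da_{13}}{\lambda_1-\lambda_3},\qquad d\phi_x=\frac{da_{23}}{\lambda_2-\lambda_3}.
\end{equation}
Measuring angular errors modulo $\pi$ gives the same $\cR_h$, since an estimate can be reduced modulo $\pi$ and truncated to a small interval.

\subsection{Optimal estimation with arbitrary strategies}

We first bound the information of every strategy. The purification argument is that of \cite{FI08,DM}. What is specific to our model is an explicit choice of Kraus derivatives that yields one quadratic form for all directions.

\begin{lem}[Information bound]\label{info}
At an interior point $A$, every strategy satisfies $F_A(B)\le n\ip{B}{V_A^{-1}B}$ for all $B\in\cL$.
\end{lem}

\begin{proof}
Put $C=V_A^{-1}B$ and $D=A^TC$. Take Kraus operators $K_a\in\mathbb H$ of $\cE_A$, and define
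\[
L_a=\frac12\sum_{i,j}\big(c_{ij}\,\sigma_iK_a\sigma_j-d_{ij}\,K_a\sigma_i\sigma_j\big).
\]
Each term has two Pauli factors, so $L_a\in\mathbb H$. From $\sum_aK_a^*\sigma_iK_a=\sum_la_{il}\sigma_l$ we get
\begin{equation}\label{beta}
\sum_aK_a^*L_a=0.
\end{equation}
The identity $(I\otimes\sigma_j^T)\Phi=(\sigma_j\otimes I)\Phi$ gives
\begin{equation}\label{Lvec}
(L_a\otimes I)\Phi=\tfrac12\big[O_C(K_a\otimes I)-(K_a\otimes I)O_D\big]\Phi .
\end{equation}
Since $\cE_A^*(O_C)=O_D$, the squared norms of these vectors add up to $v_A(C)/4$. Each $L_a^*L_a$ is a self-adjoint quaternion, hence
\begin{equation}\label{alpha}
\sum_aL_a^*L_a=\tfrac14v_A(C)\,I.
\end{equation}

Consider the map $\dot\cE(\rho)=\sum_a(L_a\rho K_a^*+K_a\rho L_a^*)$. Its values are traceless by (\ref{beta}). Thus $\dot\cE(I)$ is a traceless self-adjoint quaternion, so it is zero. For every $C'$, (\ref{Lvec}) and the polarization of (\ref{vdef}) give
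\[
\Tr\big[O_{C'}\,\dot\cE(|\Phi\rangle\langle\Phi|)\big]
=\mathrm{Re}\,\big\langle\Phi\big|\cE_A^*(O_{C'}O_C)-O_{A^TC'}O_D\big|\Phi\big\rangle
=\ip{C'}{V_AC}=\ip{C'}{B}.
\]
Therefore $\dot\cE$ is the derivative of $\cE_A$ in the direction $B$.

Now purify the strategy. All intermediate operations become isometries, and each channel use becomes the isometry $K=\sum_aK_a\otimes|a\rangle$ with a fresh environment. Let $\Psi$ be the final vector. Let $\Psi_t$ be obtained by replacing the $t$-th $K$ with $L=\sum_aL_a\otimes|a\rangle$, and put $\dot\Psi=\sum_t\Psi_t$. For $s<t$, the isometries after the $t$-th use cancel in $\langle\Psi_s|\Psi_t\rangle$ and leave the factor $K^*L=0$. In the same way (\ref{alpha}) gives $\|\Psi_t\|^2=v_A(C)/4$. Hence $4\|\dot\Psi\|^2=n\,v_A(C)$.

An event with effect $\Pi$ has probability $\langle\Psi|\Pi|\Psi\rangle$. By the product rule, its derivative in the direction $B$ is $2\,\mathrm{Re}\langle\Psi|\Pi|\dot\Psi\rangle$. By the Cauchy--Schwarz inequality, the squared derivative divided by the probability is at most $4\langle\dot\Psi|\Pi|\dot\Psi\rangle$. Summing over a finite partition of the outcomes and taking the supremum over partitions yields $F_A(B)\le n\,v_A(C)=n\ip B{V_A^{-1}B}$.
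\end{proof}

Next we analyze the experiment of Section 3. For a state $\rho$ we use the seminorm $\|Z\|_\rho=(\Tr\rho Z^*Z)^{1/2}$. The indices $\alpha,\beta$ run over the nine pairs $ij$. Recall that $n_1=\tau^3$.

\begin{lem}[Accuracy of the device]\label{dev}
Suppose that the pairs are in a state $\rho$ with $\|[T_\alpha,T_\beta]\|_\rho=O(\tau^2)$ for all $\alpha,\beta$. Let $\tilde\rho$ be the product of $\rho$ and the initial pointer state. Then
\[
\|U^*T_\alpha U-T_\alpha\|_{\tilde\rho}=O(\tau),\qquad\|U^*Q_\alpha U-T_\alpha\|_{\tilde\rho}=O(\tau).
\]
\end{lem}

\begin{proof}
Let $T_\alpha(s)=e^{isH}T_\alpha e^{-isH}$ for $0\le s\le1$. At the value $p\in\mathbf M_3(\R)$ of the momenta, $e^{isH}$ acts as $(e^{isO_p})^{\otimes n_1}$. Taylor's formula on each pair gives
\[
T_\alpha(s)-T_\alpha=is\sum_\beta P_\beta[T_\beta,T_\alpha]+Z(P),
\]
where $Z(p)$ has operator norm $O(n_1\|p\|^2)$. The momenta are Gaussian with standard deviation $1/(2\tau)$ and independent of the pairs. So the right side has seminorm $O(\tau^2/\tau+n_1/\tau^2)=O(\tau)$, uniformly in $s$. The case $s=1$ is the first claim. The second follows from $U^*Q_\alpha U=Q_\alpha+\int_0^1T_\alpha(s)\,ds$ and $\|Q_\alpha\|_{\tilde\rho}=\tau$.
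\end{proof}

\begin{lem}[Subtraction of the input noise]\label{sub}
Uniformly in $A\in\mathcal U$ and $\|C\|\le1$,
\[
\Ev\|X-I\|^2=O(n_1^{-1}),\qquad n_1\,\Ev\ip{C}{Y-AX}^2=v_A(C)+O(n_1^{-1/6}).
\]
\end{lem}

\begin{proof}
We first check that Lemma \ref{dev} applies to both measurements. A commutator $[O_\alpha,O_\beta]$ is either zero or $\pm2i$ times a Pauli matrix on one of the two qubits. In a product state $\chi^{\otimes n_1}$, therefore,
\begin{equation}\label{comm}
\|[T_\alpha,T_\beta]\|^2_{\chi^{\otimes n_1}}\le4n_1+n_1^2\,\big|\Tr\chi[O_\alpha,O_\beta]\big|^2,
\end{equation}
and the last term vanishes if both marginals of $\chi$ are maximally mixed. This covers the first measurement. Since $\|T_{ij}-n_1\delta_{ij}\|\le\sqrt{n_1}$ in the state $\Phi^{\otimes n_1}$, Lemma \ref{dev} also gives the bound on $X-I$.

Let $\omega$ be the joint state of the pairs and the first pointers after the first coupling, and let $\omega'$ be their state after the channel. Reading these pointers commutes with all later operations, so it can be postponed to the end. The marginal of $\omega$ on the pairs is the mixture of the vector states $(e^{-iO_p}\Phi)^{\otimes n_1}$ over the Gaussian variable $p$. Hence the marginal of $\omega'$ is a mixture of states $\chi_p^{\otimes n_1}$ with $\chi_p=\chi_0+O(\|p\|)$. As the channel is unital, $\chi_0$ has maximally mixed marginals. Averaging (\ref{comm}) over $p$ gives $O(n_1+n_1^2/\tau^2)=O(\tau^4)$, which covers the second measurement.

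Put $D=A^TC$, $T_C=\sum c_{ij}T_{ij}$ and $Q_D=\sum d_{ij}Q_{ij}$, where $Q_D$ refers to the first pointers. We have $\ip C{Y-AX}=\ip CY-\ip DX$. Lemma \ref{dev} for the second measurement and the triangle inequality give
\begin{equation}\label{step}
n_1\big(\Ev\ip C{Y-AX}^2\big)^{1/2}=\|T_C-Q_D\|_{\omega'}+O(\tau).
\end{equation}
The channel acts independently on different pairs, so
\[
(\cE_A^*)^{\otimes n_1}\big((T_C-Q_D)^2\big)=(T_D-Q_D)^2+\sum_t\big(\cE_A^*(O_C^2)-O_D^2\big)^{(t)}.
\]
Take the expectation in $\omega$. The first term is $O(\tau^2)$, by the two estimates of Lemma \ref{dev} for the first measurement. Each one-pair marginal of $\omega$ is within $O(1/\tau)$ of $|\Phi\rangle\langle\Phi|$, so the sum contributes $n_1v_A(C)+O(\tau^2)$. Thus
\[
\|T_C-Q_D\|_{\omega'}^2=n_1v_A(C)+O(\tau^2).
\]
Insert this in (\ref{step}), square, and divide by $n_1$. The error is $O(\tau/\sqrt{n_1})=O(n_1^{-1/6})$.
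\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $\cM$ be $\mathcal P$ or $\mathcal U$, and let $\psi$ be smooth near a compact set $\mathcal K$ of interior points. For every $A\in\mathcal K$,
\begin{equation}\label{opt}
\cR(\psi,A)=\sum_rv_A\big(C_r(A)\big),
\end{equation}
with $C_r$ defined in (\ref{Cr}). The experiment of Section 3 with the estimator (\ref{est}) satisfies, uniformly on $\mathcal K$,
\[
n\,\Ev_A|\hat\psi-\psi(A)|^2=\cR(\psi,A)+O(n^{-1/6}).
\]
\end{thm}

\begin{proof}
Let $J_A$ be the restriction to $\cL$ of the form $\ip B{V_A^{-1}B}$. By (\ref{vt}) and Lemma \ref{info}, the supremum in the definition of $\cR$ is at least
\[
\Tr\Big[\overline{\psi'}\,(\overline J+I_\pi/n)^{-1}\,\overline{\psi'}^{\,T}\Big]
\]
for every strategy and estimator. Let $n\to\infty$ and then $\delta\to0$. By continuity, $\cR(\psi,A)\ge\Tr[\psi'(A)J_A^{-1}\psi'(A)^T]$. The norm of a functional on a subspace equals the smallest norm of its extensions, and the form dual to $\ip B{V_A^{-1}B}$ is $v_A$. So this trace equals the right side of (\ref{opt}).

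For the upper bound, (\ref{Aerr}), (\ref{est}) and Taylor's formula at $\tilde A$ give
\begin{align*}
\hat\psi_r-\psi_r(A)={}&\ip{C_r(A)}{Y-AX}+\ip{C_r(\tilde A)-C_r(A)}{Y-AX}\\
&+\ip{C_r(\tilde A)}{(A-\tilde A)(X-I)}+O(\|\tilde A-A\|^2).
\end{align*}
The function $C_r$ is bounded and Lipschitz, and $\tilde A$ is independent of $(X,Y)$. By (\ref{pilot}) and Lemma \ref{sub}, the second and third terms have $L^2$ norm $O((n_0n_1)^{-1/2})=O(n^{-5/6})$. The fourth has $L^2$ norm $O(n^{-2/3})$. Lemma \ref{sub} for the first term, together with $n/n_1=1+O(n^{-1/3})$, completes the proof.
\end{proof}

\subsection{The channel matrix, the contractions and the angles}

With $\Delta$ from (\ref{Delta}), define
\begin{equation}\label{nu}
\nu_{ij}=\frac{\Delta}{2(1+\lambda_k)-(\lambda_i+\lambda_j)^2}
=\frac{1-|\lambda|^2+2\lambda_1\lambda_2\lambda_3}{2(1+\lambda_k)-(\lambda_i+\lambda_j)^2}.
\end{equation}

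\begin{cor}\label{three}
At an interior Pauli channel with unknown directions,
\[
\cR_f=3-|\lambda|^2+2\sum_{i<j}\nu_{ij},\qquad
\cR_g=3-|\lambda|^2,\qquad
\cR_h=\sum_{i<j}\frac{\nu_{ij}}{(\lambda_i-\lambda_j)^2},
\]
and the three values are attained from the same data. In the model $\mathcal U$, the optimal error of the channel matrix at an interior point is $9-3\|A\|^2$.
\end{cor}

\begin{proof}
By Proposition \ref{form} we may take $A=\Lambda$. In the model $\mathcal P$, the constraint in (\ref{Cr}) fixes the symmetric part of $C$, and the blocks of (\ref{vdiag}) can be minimized separately. For the functional $a_{ii}$ the minimum is $1-\lambda_i^2$. For $a_{ij}$ with $i<j$ it is
\[
\min_{x+y=1}\big[(1-\lambda_i^2)x^2+(1-\lambda_j^2)y^2-2(\lambda_k-\lambda_i\lambda_j)xy\big]
=\frac{\Delta}{2-\lambda_i^2-\lambda_j^2+2(\lambda_k-\lambda_i\lambda_j)}=\nu_{ij}.
\]
Now apply Theorem \ref{main} and (\ref{diff}). In the model $\mathcal U$ the constraint determines $C$, so the optimal error is $\Tr V_A=3\sum_i(1-\lambda_i^2)$.
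\end{proof}

The value $\cR_g$ is one ninth of the constant in (\ref{old}). It equals the optimum for known directions \cite{FI03}, so not knowing the directions costs nothing here. For the other two values, expanding the numerators shows that
\begin{equation}\label{gain}
\nu_{ij}=\frac{1-\lambda_k}{2}-\frac{(1+\lambda_k)(\lambda_i-\lambda_j)^2}{2\,[2(1+\lambda_k)-(\lambda_i+\lambda_j)^2]}.
\end{equation}
Since $\sum_k\lambda_k\ge-1$ and $|\lambda|^2\le3$, it follows that $\cR_f\le7-|\lambda|^2\le\frac4{27}(54-9|\lambda|^2)$.

\begin{rem}
Independent Bell pairs are not optimal, even with a collective final measurement. Their output state $(I+O_\Lambda)/4$ has eigenvectors $(\sigma_a\otimes I)\Phi$ and eigenvalues $p_a$. Its derivative $(O_{ij}+O_{ji})/4$ connects only the $i$-th and $j$-th eigenvectors, with matrix element $1/2$. So its quantum Fisher information for $a_{ij}$ is $1/(p_i+p_j)=2/(1-\lambda_k)$, and the error cannot be smaller than the first term of (\ref{gain}). The loss is strict whenever $\lambda_i\ne\lambda_j$, and its ratio is unbounded: $\nu_{12}\to0$ as $\lambda\to(1,\mu,\mu)$ with $|\mu|<1$, while the first term tends to $(1-\mu)/2$.
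\end{rem}

\subsection{Optimal estimation without entanglement}

We return to the physical resources of \cite{VRH}, with $\cM=\mathcal P$. A \emph{design} is a probability measure $\xi$ on the unit sphere. It describes the strategy that spends a fraction $\xi(du)$ of the rounds on preparing the Bloch vector $u$ and measuring along the same $u$. Its information per round is
\[
J_A(\xi)(B)=\int\frac{(u^TBu)^2}{1-(u^TAu)^2}\,d\xi(u).
\]

\begin{lem}[Equal directions suffice]\label{equal}
At an interior point of $\mathcal P$,
\[
\cR^{\rm u}(\psi,A)=\inf_\xi\Tr\big[\psi'(A)J_A(\xi)^{-1}\psi'(A)^T\big],
\]
where $\xi$ runs over the designs with invertible $J_A(\xi)$.
\end{lem}

\begin{proof}
Consider one round with input Bloch vector $\theta$. A qubit POVM has the form $(I+m(y)\cdot\sigma)\,d\mu(y)$, where $\mu$ is a probability measure, $|m|\le1$ and $\int m\,d\mu=0$. Put $S=(m\theta^T+\theta m^T)/2$ and $x=\ip SA$. The outcome has density $1+x$, so its Fisher information is
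\[
\int\frac{\ip SB^2}{1+x}\,d\mu=\int q(S)\,(1-x)\,d\mu,\qquad q(S)=\frac{\ip SB^2}{1-\ip SA^2}.
\]
Here $(1-x)\,d\mu$ is a probability measure. This is the familiar reduction of qubit POVMs to random projective measurements, cf.\ \cite{GM}.

The trace norm of $S$ is at most $1$. Hence $S=\sum_r\eta_ru_ru_r^T$ with unit vectors $u_r$ and $\sum_r|\eta_r|\le1$. The function $b^2/(1-x^2)$ is jointly convex for $|x|<1$. So $q$ is convex on the unit ball of the trace norm; it is also even and vanishes at $0$. Therefore
\[
q(S)\le\sum_r|\eta_r|\,q(u_ru_r^T),
\]
with weights that do not depend on $B$. Placing any missing mass arbitrarily, we see that the information of the round is dominated by that of a design. By the chain rule for Fisher information, every adaptive unentangled strategy satisfies $F_{A'}\le nJ_{A'}(\xi_{A'})$ for some design $\xi_{A'}$.

Fix $\varepsilon>0$ and let $\xi_0$ be the uniform design. For small $\delta$ we have $J_{A'}(\xi)\le(1+\varepsilon)J_A(\xi)$ for all $\xi$ and all $\|A'-A\|\le\delta$. For large $n$ we have $I_\pi/n\le\varepsilon J_A(\xi_0)$. Then
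\[
\overline F+I_\pi\le n(1+2\varepsilon)J_A(\xi'),\qquad
\xi'=\frac{(1+\varepsilon)\overline\xi+\varepsilon\xi_0}{1+2\varepsilon}.
\]
The norm of $J_A(\xi')^{-1}$ is bounded in terms of $\varepsilon$ and $A$ only. So we can let $n\to\infty$, $\delta\to0$ and $\varepsilon\to0$, in this order, in (\ref{vt}). This gives the lower bound.

Conversely, by Carath\'eodory's theorem a design can be given finite support without changing $J_A(\xi)$. Run it, and fit a symmetric matrix to the sample means by least squares with weights $\xi(u)/(1-(u^TAu)^2)$. This estimator is unbiased, and its fourth central moments are $O(n^{-2})$. Its covariance at $A'$, multiplied by $n$, converges uniformly to a continuous function of $A'$ that equals $J_A(\xi)^{-1}$ at $A$. Substituting the estimator into $\psi$, cut off as in Section 3, gives the upper bound.
\end{proof}

The optimization over designs reduces to maximizing a concave function of three variables. Let $\mathcal Z$ be the set of real symmetric $3\times3$ matrices $Z$ with unit diagonal for which $Z-\lambda\lambda^T$ is positive semidefinite.

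\begin{thm}\label{unent}
At an interior Pauli channel with unknown directions,
\begin{align*}
\cR_f^{\rm u}&=\max_{Z\in\mathcal Z}\Big(\Tr\sqrt{Z-\lambda\lambda^T}+\sum_{i<j}\sqrt{1-Z_{ij}}\Big)^2,\\
\cR_g^{\rm u}&=\Big(\sum_i\sqrt{1-\lambda_i^2}\Big)^2,\qquad
\cR_h^{\rm u}=\frac12\max_{Z\in\mathcal Z}\Big(\sum_{i<j}\frac{\sqrt{1-Z_{ij}}}{|\lambda_i-\lambda_j|}\Big)^2.
\end{align*}
\end{thm}

\begin{proof}
By (\ref{diff}), each loss gives a weight $\gamma$ to the variances of the $a_{ii}$ and weights $w_{ij}$ to those of the $a_{ij}$, $i<j$. For $f$, $g$ and $h$, the pair $(\gamma,w_{ij})$ is $(1,2)$, $(1,0)$ and $(0,(\lambda_i-\lambda_j)^{-2})$. The objective in Lemma \ref{equal} is convex in $\xi$ and invariant under sign changes of the coordinates of $u$. So we may assume that $\xi$ is invariant too. With $s=(u_1^2,u_2^2,u_3^2)^T$ we then have
\[
J_\Lambda(\xi)(B)=\sum_{i,j}W_{ij}b_{ii}b_{jj}+4\sum_{i<j}W_{ij}b_{ij}^2,\qquad
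W=\int\frac{ss^T}{1-(\lambda\cdot s)^2}\,d\xi,
\]
and the objective is
\begin{equation}\label{ell}
\ell(W)=\gamma\Tr W^{-1}+\sum_{i<j}\frac{w_{ij}}{4W_{ij}}.
\end{equation}

Put $G_{ij}=1-\lambda_i\lambda_j$, so that $s^TGs=1-(\lambda\cdot s)^2$. If $J_\Lambda(\xi)$ is invertible, then $W$ is positive definite, has positive entries, and satisfies $\ip WG=1$. Every such $W$ occurs. Indeed, a positive semidefinite $3\times3$ matrix with nonnegative entries is a finite sum $\sum zz^T$ with entrywise nonnegative vectors $z\neq0$ \cite{MM}, and we can give the mass $z^TGz$ to $s=z/\sum_iz_i$.

Since $\ell$ is homogeneous of degree $-1$,
\[
2\sqrt{\cR^{\rm u}}=\inf_W\big[\ell(W)+\ip WG\big],
\]
where $W$ is positive definite with positive entries. This is the sum of the convex function $\gamma\Tr W^{-1}$ on positive definite matrices and a convex function on symmetric matrices with positive off-diagonal entries. The two domains are open and intersect. By Fenchel's duality theorem \cite[Theorem 31.1]{Rock}, the infimum equals the maximum over symmetric $E$ of
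\[
\inf_{W>0}\big[\gamma\Tr W^{-1}+\ip WE\big]+\inf_{W_{ij}>0\ (i<j)}\Big[\sum_{i<j}\frac{w_{ij}}{4W_{ij}}+\ip W{G-E}\Big].
\]
The first infimum is $2\sqrt\gamma\Tr\sqrt E$ if $E\ge0$, and $-\infty$ otherwise. The second is finite exactly when $E_{ii}=G_{ii}$ and $E_{ij}\le G_{ij}$, and then it equals $2\sum_{i<j}\sqrt{w_{ij}(G_{ij}-E_{ij})/2}$.

Set $Z=E+\lambda\lambda^T$. The conditions become $Z\in\mathcal Z$, because $Z_{ij}\le1$ holds automatically there. This gives the formulas for $f$ and $h$. For $g$, use $\Tr\sqrt E\le\sum_i\sqrt{E_{ii}}$, with equality for diagonal $E$.
\end{proof}

Again $\cR_g^{\rm u}$ is the value obtained by sharing the rounds optimally among known axes, cf.\ \cite{GNS}. For the channel matrix, a fixed design already improves on (\ref{old}) at finite $n$. It uses the six axes of a regular icosahedron, a choice known from diffusion tensor imaging \cite{Bat}.

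\begin{exa}\label{ico}
Use each icosahedral axis $u_a$ in $n/6$ rounds, and estimate $A$ by linear inversion from the sample means of $x_a=u_a^TAu_a$. The Gram matrix of the $u_au_a^T$ has diagonal entries $1$ and off-diagonal entries $1/5$, so its inverse has diagonal entries $9/8$. The axes have the fourth moments of the uniform measure, which gives $\sum_ax_a^2=\frac25(2|\lambda|^2+(\Tr A)^2)$. Hence $n$ times the mean squared error equals
\[
\frac{27}4\sum_a(1-x_a^2)=\frac{81}2-\frac{27}5|\lambda|^2-\frac{27}{10}(\Tr A)^2 .
\]
As $|\lambda|^2\le3$, this is smaller than $54-9|\lambda|^2$ for every Pauli channel, whatever its directions. For $A=tI$ it equals $\frac{81}2(1-t^2)$. This is $\cR_f^{\rm u}$, as the choice $Z_{ij}=t^2-\frac7{18}(1-t^2)$ in Theorem \ref{unent} shows.
\end{exa}

\begin{exa}
For $\lambda=(0.8,\,0.65,\,0.5)$, the channel of \cite[Example 12]{VRH}, the errors multiplied by $n$ are as follows.
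\begin{center}\upshape
\begin{tabular}{lccc}
\hline
& matrix & contractions & angles\\
\hline
best scheme of \cite{VRH} & $42.19$ & $15.19$ & $327$\\
all unentangled strategies & $\le23.15$ & $4.95$ & $\le129.94$\\
all strategies & $2.59$ & $1.69$ & $15.76$\\
\hline
\end{tabular}
\end{center}
The entry $327$ is the numerical optimum reported in \cite{VRH}. The two upper bounds come from Example \ref{ico} and from (\ref{ell}) in the limit where $\xi$ is concentrated on the diagonals of a cube.
\end{exa}

\subsection{Angle estimation with orthogonal inputs and measurements}

In the scheme of \cite{VRH}, the measurement directions $m_a$ and the inputs $\theta_b$ are the columns of orthogonal matrices $M$ and $\Theta$. Each $x_{ab}=m_a^T\Lambda\theta_b$ is estimated independently with variance $(1-x_{ab}^2)/N$. The channel matrix is estimated by the symmetric part of $\sum_{a,b}\hat x_{ab}m_a\theta_b^T$. By (\ref{diff}), the linearized angle loss is
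\begin{equation}\label{htilde}
\tilde h(M,\Theta)=\frac1{4N}\sum_{i<j}\frac{2-S_{ij}}{(\lambda_i-\lambda_j)^2},\qquad
S_{ij}=\sum_{a,b}x_{ab}^2\,(m_{ai}\theta_{bj}+m_{aj}\theta_{bi})^2.
\end{equation}
The first part of \cite[Conjecture 11]{VRH} states that every minimizer has $M=\Theta$. Lemma \ref{equal} shows that equal directions suffice for unrestricted designs. For orthogonal triples this is no longer true.

\begin{thm}\label{counter}
Let $\lambda=\frac12(1,\ \varepsilon-\varepsilon^2,\ -\varepsilon-\varepsilon^2)$ with $\varepsilon>0$ small enough. Let $M_0$ and $\Theta_0$ be the rotations by $\pi/4$ about the third and the second coordinate axis. Then
\[
\tilde h(M_0,\Theta_0)<\min_M\tilde h(M,M).
\]
\end{thm}

\begin{proof}
The ratios $S_{ij}/(\lambda_i-\lambda_j)^2$ do not change when $\lambda$ is rescaled. So we may compute them with $\Lambda=\mathrm{Diag}(1,\mu+\varepsilon,\mu-\varepsilon)$, where $\mu=-\varepsilon^2$. Minimizing $\tilde h$ means maximizing
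\[
\Gamma_\varepsilon=S_{23}+4\varepsilon^2\left[\frac{S_{12}}{(1-\mu-\varepsilon)^2}+\frac{S_{13}}{(1-\mu+\varepsilon)^2}\right].
\]
This function is smooth also at $\varepsilon=0$. It depends only on the two \emph{frames}, that is, the unordered triples of lines spanned by the columns. Let $e_1,e_2,e_3$ be the standard basis.

\emph{Step 1: the unequal frames.} The frames of $M_0$ and $\Theta_0$ are $\{(e_1\pm e_2)/\sqrt2,\,e_3\}$ and $\{(e_1\pm e_3)/\sqrt2,\,e_2\}$. They give
\[
S_{23}=\tfrac14,\qquad S_{12}=\tfrac14+\tfrac12(\mu+\varepsilon)^2,\qquad S_{13}=\tfrac14+\tfrac12(\mu-\varepsilon)^2.
\]
Hence
\begin{equation}\label{comp}
\Gamma_\varepsilon(M_0,\Theta_0)=\tfrac14+2\varepsilon^2+6\varepsilon^4+O(\varepsilon^5).
\end{equation}

\emph{Step 2: the location of the best equal frames.} We claim that for small $\varepsilon$ every maximizer of $\Gamma_\varepsilon(M,M)$ has the form
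\begin{equation}\label{family}
\big\{(e_1\pm v)/\sqrt2,\ e_1\times v\big\},\qquad v=e_2\cos\varphi+e_3\sin\varphi.
\end{equation}
Put $s_a=m_{a1}^2$, so that $\sum_a s_a=1$. Let $q_2,q_3$ be the elementary symmetric polynomials of $s$ of degrees $2$ and $3$. Define the $2\times2$ matrix $\Xi_{ij}=\sum_as_am_{ai}m_{aj}$ for $i,j\in\{2,3\}$. Orthogonality gives
\[
\|\Xi\|^2=\sum_{a,b}s_as_b(\delta_{ab}-m_{a1}m_{b1})^2=4q_2^2-6q_3.
\]
With $d=\Xi_{22}-\Xi_{33}$ we therefore have
\[
\Gamma_0(M,M)=2\Xi_{22}\Xi_{33}+2\Xi_{23}^2=4q_2^2-6q_3-d^2.
\]
If $q_2\le\frac14$, this is at most $\frac14$, with equality only for $q_2=\frac14$ and $q_3=d=0$. If $\frac14<q_2\le\frac13$, Schur's inequality $9q_3\ge4q_2-1$ gives $\Gamma_0-\frac14\le(4q_2-1)(q_2-\frac5{12})<0$. So the maximizers at $\varepsilon=0$ have $s=(\frac12,\frac12,0)$ up to order, and $d=0$. They are the two frames (\ref{family}) with $\cos2\varphi=0$.

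Near either of them, $z=m_{31}$, $r=(s_1-s_2)/2$ and $d$ are local coordinates. Indeed, $z$ and $r$ parametrize the first row of $M$, and rotations about $e_1$ fix this row while changing $d=\frac12\cos2\varphi$ at a nonzero rate. In these coordinates
\[
\Gamma_0=\tfrac14-\tfrac12z^2-2r^2-d^2+\text{higher order terms},
\]
so both maxima are nondegenerate. By compactness and the implicit function theorem, for small $\varepsilon$ every maximizer is the unique critical point near one of these two frames. The reflection $e_1\mapsto-e_1$ preserves $\Gamma_\varepsilon$ and both frames, so it fixes that critical point. As it does for $\varepsilon=0$, it exchanges two of the lines and fixes the third, which is orthogonal to $e_1$. This forces the form (\ref{family}).

\emph{Step 3: the value of the best equal frames.} For the frame (\ref{family}) put $c=\cos2\varphi$ and $t=\mu+\varepsilon c$. From (\ref{htilde}),
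\begin{align*}
S_{23}&=(1-c^2)\big[\tfrac14(1+t^2)+\varepsilon^2c^2+(\mu-\varepsilon c)^2\big],\\
S_{12}&=\tfrac14(1+t)^2(1+c)+\tfrac12\varepsilon^2(1-c^2)(1-c),\\
S_{13}&=\tfrac14(1+t)^2(1-c)+\tfrac12\varepsilon^2(1-c^2)(1+c).
\end{align*}
Thus $S_{23}=\frac14+\frac54\varepsilon^4-\frac14c^2+O(\varepsilon^3|c|+\varepsilon^2c^2)$. The bracket in $\Gamma_\varepsilon$ equals $\frac12$ for all $c$ when $\varepsilon=0$. So it differs by $O(\varepsilon|c|)$ from its value at $c=0$, which is $\frac12+\frac12\varepsilon^2+O(\varepsilon^3)$. Altogether
\begin{align*}
\Gamma_\varepsilon(M,M)&=\tfrac14+2\varepsilon^2+\tfrac{13}4\varepsilon^4-\tfrac14c^2+O(\varepsilon^5+\varepsilon^3|c|+\varepsilon^2c^2)\\
&\le\tfrac14+2\varepsilon^2+\tfrac{13}4\varepsilon^4+O(\varepsilon^5),
\end{align*}
uniformly in $c$. For small $\varepsilon$ this is less than (\ref{comp}).
\end{proof}

\section{Conclusion and discussion}

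Theorem \ref{main} gives the optimal asymptotic error for every smooth function of a Pauli channel with unknown directions, or of a unital qubit channel. Corollary \ref{three} evaluates it for the three losses of \cite{VRH}. In the scheme of that paper the contractions and the angles call for different settings, and the settings depend on the unknown axes. Both difficulties disappear when Bell pairs are measured collectively before and after the channel. For unentangled strategies the optimal errors are given by Theorem \ref{unent}, and it is enough to measure along the input direction (Lemma \ref{equal}). This principle fails if the directions are required to form orthogonal triples (Theorem \ref{counter}). We have not examined the second, qualitative part of the conjecture in \cite{VRH}, which concerns nearly optimal triples.

The optimality statements concern the leading term in $1/n$ at interior channels, with distinct contraction parameters for the losses $g$ and $h$. The optimal experiment assumes noiseless ancillas and ideal collective couplings, and we do not claim that the remainder $O(n^{-1/6})$ is sharp. Unitality entered twice, through the quaternionic Kraus operators and through the vanishing mean commutators in (\ref{comm}). The corresponding problem for non-unital channels and for higher dimensions is not settled by our argument.

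\end{document}
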